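\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{xspace}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\rats}{\mathbb{Q}}
\newcommand{\nnrats}{\mathbb{Q}_{\scriptscriptstyle\geq}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ncsp}{\ensuremath{\mathsf{\#CSP}}\xspace}
\newcommand{\nump}{\ensuremath{\mathsf{\#P}}\xspace}
\newcommand{\fp}{\ensuremath{\mathsf{FP}}\xspace}
\newcommand{\fpnump}{\ensuremath{\mathsf{FP}^{\mathsf{\#P}}}\xspace}
\newcommand{\wred}{\leq_{\mathrm{w}}}
\newcommand{\wequ}{\equiv_{\mathrm{w}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\cons}[1]{\left\langle #1\right\rangle}
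\newcommand{\wt}{\mathsf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}

\title{A short proof of the equivalence of\\ weighted and unweighted \ncsp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulatov, Dyer, Goldberg, Jalsenius, Jerrum and Richerby proved that every
\ncsp with nonnegative rational weights is equivalent to an unweighted one,
under reductions that preserve exact and approximate computation. We derive
both directions of their theorem from one counting identity, with no
preprocessing and no case analysis. The same argument gives their reduction to
binary constraints, and an analogue for rational weights of mixed sign.
\end{abstract}

% ----------------------------------------------------------------
\section{Introduction}\label{sec:introduction}

Every unweighted counting constraint satisfaction problem is either in \fp or
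\nump-complete. This is due to Bulatov~\cite{Bul}, and a second proof was
found by Dyer and Richerby~\cite{DR}. Bulatov, Dyer, Goldberg, Jalsenius,
Jerrum and Richerby~\cite{BDGJJR} carried the dichotomy over to nonnegative
rational weights, by showing that each such weighted problem is equivalent to
an unweighted problem. Dichotomies are now known for nonnegative algebraic
weights~\cite{CCL} and complex algebraic weights~\cite{CC}. These concern
exact computation, so they do not replace the equivalence, which also
preserves approximation.

We know of two earlier proofs of the equivalence, both in~\cite{BDGJJR}. Each
represents an integer weight $k$ by $k$ elements of a new domain. In the first
proof, most of the work lies in reducing the unweighted problem back to the
weighted one. Unused variables are removed, instances that use a variable in
incompatible ways are recognised as having no solutions, and constraints are
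merged repeatedly until the instance has the form produced by the forward
reduction. The second proof is a chain of three equivalences, each proved in
both directions. It passes to a single function, then to binary relations with
vertex weights, and then to binary relations alone.

In this paper, the new domain is a full Cartesian product, and the weights are
held in unary relations. Every instance of the unweighted problem can then be
read, as it stands, as an instance of the weighted problem, and every weighted
instance arises in this way, up to unused variables. One identity
(Lemma~\ref{lem:count}) therefore gives both reductions. There are no
intermediate problems and no exceptional instances.

The construction combines two known devices. One replaces a weight by a
threshold condition on a uniformly distributed auxiliary variable. See Edwards
and Sokal~\cite{ES} and, for model counting, Chakraborty, Fried, Meel and
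Vardi~\cite{CFMV}. The other represents a constraint by a tuple-valued
variable, tied to other variables by equations between coordinates. This
underlies the dual and hidden-variable encodings~\cite{DP,RPD}. It is used,
together with its reversal by identifying variables,
in~\cite[Theorem~4]{BDGJJR}, which is the closest earlier argument, and for
valued constraints in~\cite{CCJKPZ}. What we add is to store, alongside each
tuple, a separate threshold variable for each function. This makes the first
device reversible.

Sections~\ref{sec:weightedcsp} and~\ref{sec:reduction} recall the definitions,
which are those of~\cite{BDGJJR}. Section~\ref{sec:equivalence} contains the
whole proof of the equivalence, and deduces the dichotomy. The last two
sections record by-products. Section~\ref{sec:digraphs} recovers the canonical
digraph form of~\cite{BDGJJR}, and Section~\ref{sec:signs} treats weights of
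mixed sign, a case left open there.

\subsection{Weighted constraint satisfaction}\label{sec:weightedcsp}

Write $[n]=\set{1,\ldots,n}$, and $\nnrats$ for the nonnegative rationals. Fix
a finite \emph{domain} $D$ of size $q\geq2$, a set of numbers $\K$, and a
finite set $\F$ of functions $f\colon D^{r(f)}\to\K$, where $r(f)\geq 1$ is
the \emph{arity} of $f$.

An \emph{instance} $I$ has a finite set $V$ of variables and a finite
collection $\C$ of \emph{constraints}
$\kappa=\cons{(v_{\kappa,1},\ldots,v_{\kappa,r_\kappa}),f_\kappa}$, with
$f_\kappa\in\F$, $r_\kappa=r(f_\kappa)$ and $v_{\kappa,i}\in V$. A variable may
be repeated within a constraint. Constraints may also be repeated, and the
copies count as different members of $\C$. A map $\sigma\colon V\to D$ is a
\emph{configuration}. Its \emph{weight}, and the \emph{partition function} of
$I$, are
\[
  \wt(\sigma)=\prod_{\kappa\in\C}
     f_\kappa\big(\sigma(v_{\kappa,1}),\ldots,\sigma(v_{\kappa,r_\kappa})\big),
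  \qquad
  Z_\F(I)=\sum_{\sigma\colon V\to D}\wt(\sigma)\,.
\]
The problem $\ncsp(\F)$ is to compute $Z_\F(I)$ from $I$; neither $D$ nor $\F$
is part of the input. The class of all these problems, for a given $\K$, is
$\ncsp[\K]$. We identify a relation with its indicator function, so the
unweighted class is $\ncsp=\ncsp[\set{0,1}]$. For a set $\Gamma$ of relations,
$Z_\Gamma$ counts the configurations that satisfy every constraint.

A constraint refers to its function by name. It does no harm if a function has
two names, since the partition function does not depend on which is used.

\subsection{Weighted reductions}\label{sec:reduction}

\begin{defn}
A \emph{weighted reduction} from $\ncsp(\F)$ to $\ncsp(\G)$ computes, from each
instance $I$ and in polynomial time, a positive algebraic number $\phi(I)$ and
an input $\psi(I)$ with
\[ Z_\F(I)=\phi(I)\,Z_\G(\psi(I))\,. \]
\end{defn}

Strings that encode no instance have value $0$ by convention, and are sent to
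the empty string, which is one of them. We use $\wred$ for the existence of a
weighted reduction, and $\wequ$ for the existence of one in each direction. Two
classes are equivalent, also written $\wequ$, if every problem in either class
is equivalent to some problem in the other. Multiplication by $\phi(I)$ leaves
relative error unchanged, so equivalent problems are equally hard to
approximate. All our factors $\phi(I)$ will be rational.

% ----------------------------------------------------------------
\section{Equivalence of $\ncsp[\nnrats]$ and \ncsp}\label{sec:equivalence}

Let $\F$ be a set of $\ell$ functions on $D$ with values in $\nnrats$, and let
$r\geq1$ be an upper bound on their arities. For $\ba\in D^r$, we write
$f(\ba)$ for $f(a_1,\ldots,a_{r(f)})$. Choose positive integers $L$ and $N$
such that every $Lf(\ba)$ lies in $\set{0,1,\ldots,N}$. The new domain is
\[ A\ =\ D^r\times[N]^{\F}. \]
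Thus an element $(\ba,\bt)$ of $A$ consists of a tuple $\ba$ and a number
$t_f\in[N]$ for each $f\in\F$. Let $\Gamma$ consist of the unary and binary
relations
\begin{align*}
  R_f\ &=\ \set{(\ba,\bt)\in A:\ t_f\leq Lf(\ba)} && (f\in\F),\\
  E_i\ &=\ \set{\big((\ba,\bt),(\bb,\bt')\big)\in A^2:\ a_i=b_1} && (i\in[r]).
\end{align*}

Let $J$ be any instance of $\ncsp(\Gamma)$, with variable set $U$, and let $P$
be the set of pairs $(u,f)$ for which $\cons{(u),R_f}$ occurs in $J$. We read
$J$ as an instance $J^*$ of $\ncsp(\F)$.
\begin{enumerate}
\item[(i)] For each $u\in U$, take $r$ variables $u[1],\ldots,u[r]$.
\item[(ii)] For each $(u,f)\in P$, impose one constraint
  $\cons{(u[1],\ldots,u[r(f)]),f}$.
\item[(iii)] For each constraint $\cons{(u,v),E_i}$ of $J$, identify $u[i]$
  with $v[1]$. All $|P|$ constraints from~(ii) are kept, even if some become
  equal.
\end{enumerate}

\begin{lem}\label{lem:count}
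For every instance $J$ of $\ncsp(\Gamma)$,
\[ Z_\Gamma(J)\ =\ L^{|P|}\,N^{\ell|U|-|P|}\,Z_\F(J^*)\,. \]
\end{lem}

\begin{proof}
A configuration of $J$ gives each $u\in U$ a value $(\ba^u,\bt^u)$. The binary
constraints involve only the tuples $\ba^u$. They hold precisely when the map
$u[i]\mapsto a^u_i$ respects the identifications in~(iii), that is, when it
defines a configuration $\sigma$ of $J^*$.

Fix $\sigma$, and with it all the $\ba^u$. The unary constraints now restrict
each of the $\ell|U|$ numbers $t^u_f$ separately. There are $Lf(\ba^u)$ choices
for $t^u_f$ if $(u,f)\in P$, and $N$ choices otherwise. So the number of
satisfying configurations of $J$ that give $\sigma$ is
\[
  N^{\ell|U|-|P|}\prod_{(u,f)\in P}Lf(\ba^u)
  \ =\ L^{|P|}\,N^{\ell|U|-|P|}\,\wt(\sigma)\,.
\]
Summing over $\sigma$ proves the lemma.
\end{proof}

\begin{thm}[Bulatov et al.~\cite{BDGJJR}]\label{thm:main}
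$\ncsp[\nnrats]\wequ\ncsp$.
\end{thm}

\begin{proof}
Since $\ncsp\subseteq\ncsp[\nnrats]$, it is enough to show that
$\ncsp(\F)\wequ\ncsp(\Gamma)$. The instance $J^*$ and the positive factor in
Lemma~\ref{lem:count} are computable in polynomial time, so
$\ncsp(\Gamma)\wred\ncsp(\F)$.

Now let $I$ be an instance of $\ncsp(\F)$, with variables $V$ and constraints
$\C$. Let $J$ have the disjoint union $V\sqcup\C$ as its variable set and, for
each $\kappa\in\C$, the constraints
\[
  \cons{(\kappa),R_{f_\kappa}}\qquad\text{and}\qquad
  \cons{(\kappa,v_{\kappa,i}),E_i}\quad(i\in[r_\kappa])\,.
\]
Step~(ii) applies $f_\kappa$ to $(\kappa[1],\ldots,\kappa[r_\kappa])$, and
step~(iii) just replaces each of these $\kappa[i]$ by $v_{\kappa,i}[1]$. Hence,
on renaming $v[1]$ as $v$ for $v\in V$, the instance $J^*$ is $I$ together with
$d=(r-1)|V|+\sum_{\kappa}(r-r_\kappa)$ further variables that occur in no
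constraint. So $Z_\F(J^*)=q^dZ_\F(I)$, and Lemma~\ref{lem:count} gives
\[
  Z_\Gamma(J)\ =\ L^{|\C|}\,N^{\ell(|V|+|\C|)-|\C|}\,q^d\,Z_\F(I)\,.
\]
Again $J$ and the positive factor are computable in polynomial time. Dividing
by the factor shows that $\ncsp(\F)\wred\ncsp(\Gamma)$.
\end{proof}

No outside result has been used so far. To deduce the weighted dichotomy we
need, as in~\cite{BDGJJR}, the unweighted one~\cite{Bul,DR}: for each finite
set $\Gamma$ of relations on a finite domain, $\ncsp(\Gamma)$ is in \fp or is
\nump-complete. Completeness here is under polynomial-time Turing reductions.

\begin{thm}[Dichotomy~\cite{BDGJJR}]\label{thm:dichotomy}
Each problem in $\ncsp[\nnrats]$ lies in \fp or is \fpnump-complete.
\end{thm}

\begin{proof}
Take $\F$ and $\Gamma$ as above. Each of $Z_\F$ and $Z_\Gamma$ can be computed
in polynomial time from one value of the other. Since $Z_\Gamma\in\nump$, we
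have $Z_\F\in\fpnump$. If $Z_\Gamma\in\fp$, then $Z_\F\in\fp$. Otherwise
$Z_\Gamma$ is \nump-complete, so an oracle for $Z_\F$ can simulate any \nump
oracle, and $Z_\F$ is \fpnump-complete.
\end{proof}

\begin{rem}
It matters that the thresholds are stored with the tuple. For integer weights,
the relation $\set{(\ba,t):1\leq t\leq f(\ba)}$, with $t$ a separate variable,
already simulates $f$. However, an instance could share $t$ between two
constraints, and summing over $t$ would then give $\min\set{f(\ba),f(\bb)}$,
which need not be expressible using $\F$. In $\Gamma$, the number $t^u_f$ can
be compared only with $Lf(\ba^u)$, and repeating that comparison has no effect.
\end{rem}

\begin{rem}
The domain $A$ has $q^rN^\ell$ elements, which can be many more than in the
first construction of~\cite{BDGJJR}. Its size depends only on $\F$.
\end{rem}

% ----------------------------------------------------------------
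\section{Reduction to digraphs}\label{sec:digraphs}

The second proof in~\cite{BDGJJR} (Theorems~3--5 there) shows also that the
unweighted problem can be taken to have only binary relations, so that it is
given by a family of digraphs on a common vertex set. Here this needs no
further construction.

\begin{cor}
Each problem in $\ncsp[\nnrats]$ is equivalent, under weighted reductions, to
$\ncsp(\Gamma')$ for some finite set $\Gamma'$ of binary relations.
\end{cor}

\begin{proof}
Obtain $\Gamma'$ from $\Gamma$ by replacing each $R_f$ with $R_f\times A$. For
any variables $u$ and $v$, including $v=u$, the constraints
$\cons{(u,v),R_f\times A}$ and $\cons{(u),R_f}$ are satisfied by the same
configurations. So instances can be translated in either direction without
changing the partition function.
\end{proof}

% ----------------------------------------------------------------
\section{Reduction to signs}\label{sec:signs}

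Bulatov et al.~\cite[Remark~3]{BDGJJR} suggest that Theorem~\ref{thm:main} may
have a version for weights of mixed sign, and note that repeated constraints
obstruct their method. In our construction, it suffices to let the threshold
test return $\pm1$.

\begin{thm}\label{thm:signs}
$\ncsp[\rats]\wequ\ncsp[\set{-1,0,1}]$.
\end{thm}

\begin{proof}
The second class is contained in the first. Let $\F$ have rational values, and
choose positive integers $L$ and $N$ such that every $Lf(\ba)$ is an integer of
absolute value at most $N$. On the domain $D^r\times[2N]^\F$, let $\G$ consist
of the relations $E_i$, defined as before, and the unary functions
\[
  S_f(\ba,\bt)\ =\
  \begin{cases}
    +1, & \text{if $t_f\leq N+Lf(\ba)$;}\\
    -1, & \text{otherwise}
  \end{cases}
  \qquad(f\in\F).
\]
The value of $S_f$ depends only on $\ba$ and $t_f$. For any integer $k\geq0$,
\begin{equation}\label{eq:signs}
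  \sum_{t_f=1}^{2N}S_f(\ba,\bt)^k\ =\
  \begin{cases}
    2Lf(\ba), & \text{if $k$ is odd;}\\
    2N, & \text{if $k$ is even.}
  \end{cases}
\end{equation}
Given an instance $J$ of $\ncsp(\G)$ on variables $U$, let $P$ be the set of
pairs $(u,f)$ for which $\cons{(u),S_f}$ occurs an odd number of times, and
define $J^*$ by (i)--(iii). As in Lemma~\ref{lem:count}, the choices of tuples
$\ba^u$ that satisfy the binary constraints are the configurations of $J^*$.
For each of them, the sum over the numbers $t^u_f$ is a product of sums of the
form~\eqref{eq:signs}, one for each pair $(u,f)$. Hence
\[ Z_\G(J)\ =\ (2L)^{|P|}\,(2N)^{\ell|U|-|P|}\,Z_\F(J^*)\,, \]
and so $\ncsp(\G)\wred\ncsp(\F)$.

Given an instance $I$ of $\ncsp(\F)$, construct $J$ as in the proof of
Theorem~\ref{thm:main}, with $S_f$ in place of $R_f$. Each of its unary
constraints occurs exactly once, so again $Z_\F(J^*)=q^dZ_\F(I)$. The same
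identity now gives $\ncsp(\F)\wred\ncsp(\G)$.
\end{proof}

% ----------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{Bul}
A.~A. Bulatov.
The complexity of the counting constraint satisfaction problem.
\emph{J. ACM}, 60(5), Article~34, 2013.

\bibitem{BDGJJR}
A.~Bulatov, M.~Dyer, L.~A. Goldberg, M.~Jalsenius, M.~Jerrum and D.~Richerby.
The complexity of weighted and unweighted \#CSP.
\emph{J. Comput. System Sci.}, 78(2):681--688, 2012. arXiv:1005.2678.

\bibitem{CC}
J.-Y. Cai and X.~Chen.
Complexity of counting CSP with complex weights.
\emph{J. ACM}, 64(3), Article~19, 2017. arXiv:1111.2384.

\bibitem{CCL}
J.-Y. Cai, X.~Chen and P.~Lu.
Nonnegative weighted \#CSP: an effective complexity dichotomy.
\emph{SIAM J. Comput.}, 45(6):2177--2198, 2016. arXiv:1012.5659.

\bibitem{CFMV}
S.~Chakraborty, D.~Fried, K.~S. Meel and M.~Y. Vardi.
From weighted to unweighted model counting.
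In \emph{Proc. IJCAI 2015}, pages 689--695, 2015.

\bibitem{CCJKPZ}
D.~A. Cohen, M.~C. Cooper, P.~G. Jeavons, A.~Krokhin, R.~Powell and
S.~\v{Z}ivn\'y.
Binarisation for valued constraint satisfaction problems.
\emph{SIAM J. Discrete Math.}, 31(4):2279--2300, 2017. arXiv:1608.01628.

\bibitem{DP}
R.~Dechter and J.~Pearl.
Tree clustering for constraint networks.
\emph{Artificial Intelligence}, 38(3):353--366, 1989.

\bibitem{DR}
M.~Dyer and D.~Richerby.
An effective dichotomy for the counting constraint satisfaction problem.
\emph{SIAM J. Comput.}, 42(3):1245--1274, 2013.

\bibitem{ES}
R.~G. Edwards and A.~D. Sokal.
Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and
Monte Carlo algorithm.
\emph{Phys. Rev. D}, 38(6):2009--2012, 1988.

\bibitem{RPD}
F.~Rossi, C.~Petrie and V.~Dhar.
On the equivalence of constraint satisfaction problems.
In \emph{Proc. ECAI 1990}, pages 550--556, 1990.

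\end{thebibliography}

\end{document}
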